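\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,cite,hyperref}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\w}{\mathbf w}
\newcommand{\h}{\mathbf h}
\newcommand{\q}{\mathbf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\y}{\mathbf y}
\newcommand{\ez}{\hat{\mathbf z}}
\newcommand{\p}{\boldsymbol\phi}
\newcommand{\db}{\bar\delta}
\newcommand{\kb}{\bar\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Skyrmion stacks of least energy in ultrathin ferromagnetic
multilayers with any number of layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
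We study $N$ ultrathin ferromagnetic layers that are coupled by the stray field and carry one skyrmion each. Dubicki, Slastikov, Bernand-Mantel and Muratov formally reduced the energy of this system to a function of the skyrmion centers, radii and angles, and found its global minimizers for $N=2$ without the Dzyaloshinskii-Moriya interaction (DMI). We find them for every $N$, in the whole range of thicknesses for which they exist. The skyrmions are concentric. They are of N\'eel type, with opposite chiralities in the two halves of the stack, except for a Bloch skyrmion in the middle layer when $N$ is odd. Their radii are uniquely determined and grow towards the middle. We also show that a strong DMI leaves the reduced energy without minimizers. We then remove the ansatz. For every $N$ and every ratio of the DMI to the stray field, we prove that in the exchange-dominated regime the thin film energy functional has a minimizer with one skyrmion per layer, and that the reduced energy describes it up to an algebraically small error.
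\end{abstract}

\tableofcontents

\section{Introduction}

Multilayers of ultrathin ferromagnetic films can host magnetic skyrmions at room temperature \cite{moreau}. If the spacers suppress the interlayer exchange, the layers communicate only through the stray field. This field twists domain walls and bubbles, giving them opposite N\'eel chiralities at the bottom and at the top of the sample \cite{legrand,lemesh}. For compact skyrmions one would like to deduce the arrangement from energy minimization alone, without assuming that the skyrmions lie on top of one another, or even that they stay together.

A single layer is by now well understood. Existence of chiral skyrmions goes back to Melcher \cite{melcher}. Without the nonlocal stray field, precise asymptotics of co-rotational skyrmions are given in \cite{gw}, and uniqueness and radial symmetry of minimizers were recently proved in \cite{dmss}. With the stray field, Bernand-Mantel, Muratov and Simon \cite{bms} proved existence of minimizers and their convergence to Belavin-Polyakov (BP) profiles \cite{bp} when the exchange energy dominates, with a logarithmically small relative error in the energy.

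For $N$ layers, Dubicki, Slastikov, Bernand-Mantel and Muratov \cite{dsbm} derived a thin film functional $\bar E_N$. Inserting truncated BP profiles, they formally obtained a function $F_N$ of the centers, radii and angles of the skyrmions. They proved that $F_N$ has a minimizer when the centers are held fixed \cite[Theorem 1]{dsbm}, and they found the global minimizers of $F_2$ for thin layers without the Dzyaloshinskii-Moriya interaction (DMI) \cite[Theorem 2]{dsbm}. For $N\ge3$ even the existence of global minimizers was left open. The subsequent paper \cite{bsm} treats bilayers with opposite DMI constants, and obtains minimizers of the functional among configurations with antiparallel in-plane components. The obstacle for more layers is frustration: the volume charges of two N\'eel skyrmions of the same chirality repel, so the pair interactions cannot all be minimized at once.

In this paper we determine the global minimizers of $F_N$ without DMI for every $N$ (Theorem \ref{t:stack}). The stray field energy turns out to be reflection positive with respect to the midplane of the stack, and on mirror symmetric configurations all the repulsive terms cancel. Reflection positivity is a classical tool of statistical mechanics \cite{fils}, and was applied to dipolar systems in \cite{gll}. We find the radii by comparison with a convex problem. The restriction on the DMI cannot be dropped: minimizers of $F_N$ survive a weak DMI, but not a strong one (Theorem \ref{t:dmi}).

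We then turn to $\bar E_N$, with no ansatz and no symmetry assumption. We prove that $F_N$ is asymptotically exact, as was expected in \cite{dsbm}, with an algebraically small relative error (Theorem \ref{t:exact}). Here we rely on the rigidity estimate of \cite{bms}. Finally, we prove that $\bar E_N$ has a minimizer with one skyrmion per layer whenever the thickness and the DMI are small, whatever their ratio (Theorem \ref{t:exist}). This includes the parameters for which $F_N$ has no minimizer. The skyrmions are then bound by an interaction of their tails that $F_N$ does not see.

Section \ref{s:model} introduces the two energies. Sections \ref{s:stack} and \ref{s:dmi} study $F_N$ without and with the DMI. Section \ref{s:exact} justifies the reduction, and section \ref{s:exist} proves existence for $\bar E_N$. The Appendix contains the required facts about two Bessel integrals.

\section{Micromagnetic model and energy of a skyrmion stack}
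\label{s:model}

Let $\m_n=(\m_n^\perp,m_n^\parallel):\R^2\to\mathbb S^2$ be the magnetization of the $n$-th layer from the bottom. Let $\db>0$ be the reduced layer thickness and $\kb\in\R$ the reduced DMI strength. At zero applied field the functional of \cite[section 4]{dsbm} is
\begin{align}
\bar E_N&=\sum_{n}\int_{\R^2}\big(|\nabla\m_n|^2+|\m_n^\perp|^2-2\kb\,\m_n^\perp\cdot\nabla m_n^\parallel\big)d^2r
-\db\sum_{n<k}\int_{\R^2}\big(\m_n^\perp\cdot\nabla m_k^\parallel-\m_k^\perp\cdot\nabla m_n^\parallel\big)d^2r\notag\\
&+\db\sum_{n,k}\iint\bigg(\frac{\nabla\cdot\m_n^\perp(\rr)\,\nabla\cdot\m_k^\perp(\rr')}{4\pi|\rr-\rr'|}
-\frac{(m_n^\parallel(\rr)-m_n^\parallel(\rr'))(m_k^\parallel(\rr)-m_k^\parallel(\rr'))}{8\pi|\rr-\rr'|^3}\bigg)d^2r\,d^2r'.
\label{eq:E}
\end{align}
It is a bounded quadratic form in the functions $\w_n=\m_n+\ez\in H^1(\R^2;\R^3)$. Large bubbles make it unbounded below. Following \cite{bms}, we exclude them by taking each $\m_n$ in the class
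\[
\A=\Big\{\m:\R^2\to\mathbb S^2\ :\ \m+\ez\in H^1,\ \ \mathcal N(\m)=1,\ \ \|\nabla\m\|_2^2<16\pi\Big\}.
\]
Here $\|\cdot\|_p$ is the $L^p$ norm. The degree $\mathcal N(\m)=\frac1{4\pi}\int\m\cdot(\partial_1\m\times\partial_2\m)\,d^2r$ is an integer and satisfies $\|\nabla\m\|_2^2\ge8\pi|\mathcal N(\m)|$ \cite{bc,bms}.

We use the scalar product and norm of $\dot H^{1/2}(\R^2)$,
\[
\ip uv=\frac12\int_{\R^2}|\q|\,\overline{\hat u}\,\hat v\,\frac{d^2q}{(2\pi)^2},\qquad \|u\|^2=\ip uu,\qquad
\hat u(\q)=\int_{\R^2} e^{-i\q\cdot\rr}u\,d^2r,
\]
and recall that $|\ip uv|\le\frac12\|u\|_2\|\nabla v\|_2$ and $\|u\|_4\le C\|u\|$. Set
\[
a_n=-(-\Delta)^{-1/2}\nabla\cdot\m_n^\perp,\qquad b_n=m_n^\parallel+1,\qquad u_n=b_n+a_n,\qquad v_n=b_n-a_n .
\]
Since $\int\m_n^\perp\cdot\nabla m_k^\parallel\,d^2r=2\ip{a_n}{b_k}$, the energy takes the form
\begin{align}
\bar E_N&=\sum_n\big(\|\nabla\m_n\|_2^2+\|\m_n^\perp\|_2^2\big)-4\kb\sum_n\ip{a_n}{b_n}-\db W,\label{eq:E2}\\
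W&=\Big\|\sum_nb_n\Big\|^2-\Big\|\sum_na_n\Big\|^2+2\sum_{n,k}\sgn(k-n)\ip{a_n}{b_k}
=\sum_n\ip{u_n}{v_n}+2\sum_{n<k}\ip{u_n}{v_k}.\label{eq:W}
\end{align}
Only the order of the layers enters. Hence any $K$ of the layers, taken by themselves, have energy $\bar E_K$.

Let $R_\theta$ be the rotation by $\theta$ about $\ez$. The BP profile with radius $\rho$, angle $\theta$ and center $\rr_0$ is
\[
\p(\rr)=R_\theta\,\m_\infty\Big(\frac{\rr-\rr_0}\rho\Big),\qquad \m_\infty(\rr)=\frac{(-2\rr,\,1-|\rr|^2)}{1+|\rr|^2}.
\]
If $\m_n$ is the BP profile $\p_n$ with parameters $\rho_n,\theta_n,\rr_n$, then
\begin{equation}\label{eq:ab}
\hat a_n=4\pi\rho_n^2\cos\theta_n\,K_1(\rho_n|\q|)e^{-i\q\cdot\rr_n},\qquad
\hat b_n=4\pi\rho_n^2K_0(\rho_n|\q|)e^{-i\q\cdot\rr_n},
\end{equation}
where $K_0,K_1$ are the modified Bessel functions \cite{bms,dsbm}. In this case $\ip{a_n}{b_n}=2\pi\rho_n\cos\theta_n$, and $\|\p_n+\ez\|^2$ is a universal multiple of $\rho_n$.

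Fix $L_0\ge\frac12e^{2+\gamma}$, where $\gamma$ is Euler's constant, and put $\bar\rho=L_0^{-1}$. A \emph{stack} is a collection $P=\{\rho_n,\theta_n,\rr_n\}_{n=1}^N$ with $0<\rho_n<\bar\rho$. Write $W(P)$ for \eqref{eq:W} evaluated on \eqref{eq:ab}. The energy function of \cite[(5.2)]{dsbm} is then
\begin{equation}\label{eq:F}
F_N(P)=\sum_n\big(g(\rho_n)-8\pi\kb\rho_n\cos\theta_n\big)-\db W(P),\qquad
g(\rho)=8\pi\rho^2\Big(\ln\frac2\rho-\gamma-\frac12\Big).
\end{equation}
The function $g\in C^1([0,\bar\rho])$ is strictly convex, and $g'(0)=0$. Below, $c$ and $C$ denote positive constants that depend only on $N$ and $L_0$.

\section{Minimizers of $F_N$ in the absence of DMI}
\label{s:stack}

The radii of the optimal stack are expressed through the functions
\begin{gather}
f_s(t)=t^2\int_0^\infty\xi^2K_0(\xi)K_0(t\xi)\,d\xi,\qquad f_v(t)=t^2\int_0^\infty\xi^2K_1(\xi)K_0(t\xi)\,d\xi,\label{eq:fsv}\\
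f=f_s+f_v,\qquad A(t)=f(t)-tf'(t),\qquad B(t)=f'(t).\notag
\end{gather}
By Lemma \ref{l:f} in the Appendix,
\[
A_1:=A(1)=\frac{\pi^2}{64}+\frac16,\qquad B_1:=B(1)=\frac{\pi^2}{64}+\frac13 .
\]
We write $M=\lfloor N/2\rfloor$ and $n'=N+1-n$.

\begin{theorem}\label{t:stack}
Let $N\ge2$ and $\kb=0$. There is a number $\db_*$ with
\[
\frac{g'(\bar\rho)}{8\pi B_1N}\le\db_*\le\frac{g'(\bar\rho)}{8\pi A_1N}
\]
such that $F_N$ attains its infimum over all stacks if and only if $\db<\db_*$. In that case a stack is a minimizer if and only if
\begin{enumerate}[i)]
\item $\rr_1=\dots=\rr_N$;
\item $\cos\theta_n=\sgn(N+1-2n)$ for all $n$;
\item $\rho_n=\rho_n^*$ for all $n$, where $\rho^*\in(0,\bar\rho)^N$ is the unique solution of
\begin{equation}\label{eq:EL}
g'(\rho_n)=8\pi\db\Big[f(1)+2\sum_{k<n}B(\rho_n/\rho_k)+\sum_{n<k<n'}A(\rho_k/\rho_n)\Big],\qquad n\le M,
\end{equation}
subject to
\begin{equation}\label{eq:order}
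\rho_n=\rho_{n'},\qquad \rho_1<\dots<\rho_M<2\rho_1,\qquad \rho_{M+1}=\rho_M .
\end{equation}
\end{enumerate}
Moreover, for $\db<\db_*$ every minimizing sequence satisfies $\rr_n-\rr_k\to0$, $\cos\theta_n\to\sgn(N+1-2n)$ and $\rho_n\to\rho_n^*$.
\end{theorem}

\begin{proof}
In Steps 1--4 the value of $\db>0$ is arbitrary and we also allow $\rho_n=\bar\rho$. This does not change the infimum.

\smallskip\noindent{\bf Step 1.} We first reduce to symmetric stacks. Let $P^-$ be obtained from $P$ by keeping the layers $n\le M$ and placing the skyrmion $(\rho_n,\theta_n+\pi,\rr_n)$ in layer $n'$. If $N$ is odd, the middle skyrmion keeps its radius and center and receives the angle $\pi/2$. Define $P^+$ in the same way from the top $M$ layers. Let
\[
U=\sum_{n\le M}u_n,\qquad V=\sum_{n\le M}v_{n'},
\]
and let $(a,b)=(a_{M+1},b_{M+1})$ for odd $N$ and $a=b=0$ for even $N$. Denote by $W_-$ and $W_+$ the values of $W$ for the bottom and top $M$ layers alone. Reflection reverses the order of the layers and exchanges $u$ with $v$, so it preserves $W_\pm$. By \eqref{eq:W},
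\begin{align*}
W(P)&=W_-+W_++2\ip UV+2\ip U{b-a}+2\ip{b+a}V+\|b\|^2-\|a\|^2,\\
W(P^-)&=2W_-+2\|U\|^2+4\ip Ub+\|b\|^2,\\
W(P^+)&=2W_++2\|V\|^2+4\ip Vb+\|b\|^2.
\end{align*}
Therefore
\begin{equation}\label{eq:RP}
F_N(P)=\tfrac12F_N(P^-)+\tfrac12F_N(P^+)+\db\,\|U-V+a\|^2 .
\end{equation}

\smallskip\noindent{\bf Step 2.} In each of the stacks $P^\pm$ we have $a_{n'}=-a_n$ and $b_{n'}=b_n$. Thus $\sum a_n=0$, and \eqref{eq:W} becomes
\begin{equation}\label{eq:Wsym}
W=\sum_{n,k}\ip{b_n}{b_k}+4\sum_{n\le M}\ \sum_{n<k\le n'}\ip{a_n}{b_k}.
\end{equation}
All coefficients here are positive. Since $K_0,K_1>0$, formula \eqref{eq:ab} gives
\begin{equation}\label{eq:pair}
\ip{b_n}{b_k}\le4\pi\rho_nf_s(\rho_k/\rho_n),\qquad \ip{a_n}{b_k}\le4\pi\rho_nf_v(\rho_k/\rho_n).
\end{equation}
If i) and ii) hold, these are equalities for all the terms of \eqref{eq:Wsym}.

Let $p=\lceil N/2\rceil$. Put $\mu_n=2$ and $\beta_n=f(1)=A_1+B_1$ for $n\le M$. For odd $N$ put $\mu_p=1$ and $\beta_p=\frac12f_s(1)=2A_1-B_1$. Let $\tilde f$ be the $C^1$ function that equals $f$ on $[1,2]$ and is affine on either side of this interval. By Lemma \ref{l:f}, $\tilde f$ is concave and $\tilde f\ge f$. Collecting terms, we find that $F_N(P^\pm)$ is bounded below by
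\begin{equation}\label{eq:G}
G(\rho_1,\dots,\rho_p)=\sum_{n\le p}\mu_n\big(g(\rho_n)-8\pi\db\beta_n\rho_n\big)-8\pi\db\sum_{n<k\le p}\mu_n\mu_k\,\rho_n\tilde f(\rho_k/\rho_n),
\end{equation}
evaluated at the radii of $P^\pm$. Equality holds if i) and ii) hold and $\rho_k/\rho_n\in[1,2]$ for $n<k\le p$.

\smallskip\noindent{\bf Step 3.} We minimize $G$. The function $x\tilde f(y/x)$ is concave and extends continuously to $[0,\infty)^2$. Its partial derivatives are $\tilde A(y/x)$ and $\tilde B(y/x)$, where $\tilde A=\tilde f-t\tilde f'$ is nondecreasing and $\tilde B=\tilde f'\ge0$ is nonincreasing. On $(0,1]$ they equal $A_1$ and $B_1$. Hence $G$ is strictly convex and has a unique minimizer $\rho=\rho^*$ in $[0,\bar\rho]^p$. Its components are positive, because $g'(0)=0<\beta_n$ and $\tilde A,\tilde B\ge0$. They satisfy
\begin{equation}\label{eq:KKT}
g'(\rho_n)=\min\{8\pi\db\,\Gamma_n,\ g'(\bar\rho)\},\qquad
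\Gamma_n=\beta_n+\sum_{k<n}\mu_k\tilde B(\rho_n/\rho_k)+\sum_{n<k\le p}\mu_k\tilde A(\rho_k/\rho_n).
\end{equation}
In particular, $\Gamma_k\ge\Gamma_n$ implies $\rho_k\ge\rho_n$.

Suppose that $\rho_{n+1}\le\rho_n$ for some $n<p$. Each term with $k\ne n,n+1$ is then at least as large in $\Gamma_{n+1}$ as in $\Gamma_n$, so
\[
\Gamma_{n+1}-\Gamma_n\ge\beta_{n+1}-\beta_n+\mu_nB_1-\mu_{n+1}A_1=
\begin{cases}1/3,&n<M,\\ 0,&n=M.\end{cases}
\]
It follows that $\rho_{n+1}=\rho_n$, and for $n<M$ also that $\rho_n=\bar\rho$. If $N$ is odd and $\rho_{M+1}\ge\rho_M$, all these comparisons reverse and give $\Gamma_{M+1}\le\Gamma_M$. Thus $\rho_1\le\dots\le\rho_M=\rho_p$, and the inequalities are strict if $\rho_M<\bar\rho$.

Next suppose that $t=\rho_M/\rho_1\ge2$, so that $M\ge2$. The middle layer, if present, contributes $A_1-\tilde A(t)\le0$ to $\Gamma_M-\Gamma_1$. By \eqref{eq:BA},
\[
\Gamma_M-\Gamma_1\le2\big[\tilde B(t)-\tilde A(t)\big]+2\sum_{1<k<M}\big[\tilde B(\rho_M/\rho_k)-\tilde A(\rho_k/\rho_1)\big]\le0 .
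\]
This gives $\rho_M\le\rho_1$, a contradiction. Hence $\rho_M<2\rho_1$.

Extend $\rho^*$ by $\rho^*_{n'}=\rho^*_n$. By Steps 1 and 2, $\min F_N=G(\rho^*)$, and this value is attained by all stacks with radii $\rho^*$ that satisfy i) and ii).

\smallskip\noindent{\bf Step 4.} Consider a minimizing sequence, translated so that $\rr_1=0$. By \eqref{eq:RP}, both sequences $P^\pm$ are minimizing and $\|U-V+a\|\to0$. Since $\rho^*$ is the only minimizer of $G$, we have $\rho_n\to\rho_n^*$ for all $n$. Also, for $P^\pm$ the deficit in \eqref{eq:pair} of each term of \eqref{eq:Wsym} tends to zero.

The terms $\ip{a_n}{b_{n'}}$ give $\cos\theta_n\to1$ and $\cos\theta_{n'}\to-1$ for $n\le M$. The deficit of $\ip{b_n}{b_k}$ is
\[
4\pi\rho_n^2\rho_k^2\int_0^\infty q^2\big(1-J_0(q|\rr_n-\rr_k|)\big)K_0(\rho_nq)K_0(\rho_kq)\,dq .
\]
The Bessel function $J_0$ is less than $1$ on $(0,\infty)$ and vanishes at infinity. So $\rr_n-\rr_k\to0$ whenever $n,k\le p$ or $n,k>M$. Consequently $U\to U^*$ and $V(\cdot+\rr_N)\to U^*$ in $\dot H^{1/2}$, with the same radial function $U^*\ne0$.

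If $N$ is odd, we already know that $\rr_N\to0$. Then $\|a\|\to0$, which means $\cos\theta_{M+1}\to0$. If $N$ is even, then $\|U^*-U^*(\cdot-\rr_N)\|\to0$, and $\rr_N\to0$ by the same properties of $J_0$. This proves the assertion about minimizing sequences. Applied to constant sequences, it shows that there are no other minimizers.

\smallskip\noindent{\bf Step 5.} By Step 4, the infimum is attained with all $\rho_n<\bar\rho$ exactly when $\rho_M^*<\bar\rho$. In that case \eqref{eq:KKT} and Step 3 give \eqref{eq:EL} and \eqref{eq:order}. Conversely, a solution of \eqref{eq:EL} and \eqref{eq:order} is a critical point of $G$, since $\Gamma_p=\Gamma_M$ when $\rho_p=\rho_M$. It is therefore unique.

The set of $\db$ for which $\rho^*_M<\bar\rho$ is open, because the unique minimizer of $G$ depends continuously on $\db$. Let $\db_1$ belong to this set and let $\db<\db_1$. Denote the corresponding minimizers by $\varrho$ and $\rho$, and choose $n$ maximizing $\rho_n/\varrho_n$. Then $\rho_k/\rho_n\le\varrho_k/\varrho_n$ for all $k$, whence $0<\Gamma_n(\rho)\le\Gamma_n(\varrho)$ and
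\[
g'(\rho_n)\le8\pi\db\,\Gamma_n(\rho)<8\pi\db_1\Gamma_n(\varrho)=g'(\varrho_n).
\]
So $\rho_k<\varrho_k$ for all $k$, and the set is an interval $(0,\db_*)$. The bounds on $\db_*$ follow from \eqref{eq:KKT}, since $\Gamma_1\ge NA_1$ and $\Gamma_M\le NB_1$.
\end{proof}

The optimal stack thus has the shape of a barrel, whose widest and narrowest radii differ by a factor less than two for every $N$. Apart from translations, the only freedom is the sense of rotation of the Bloch skyrmion for odd $N$. For $N=2$ and $N=3$ all radii coincide, and \eqref{eq:EL} is solved by the Lambert function:
\[
\rho^*_n=\frac{\db\,\Gamma}{-2W_{-1}\big(-\frac14e^{1+\gamma}\db\,\Gamma\big)},\qquad
\Gamma=\frac{16+\pi^2}{32}\ \ (N=2),\qquad \Gamma=\frac{128+9\pi^2}{192}\ \ (N=3).
\]
The case $N=2$ recovers \cite[Theorem 2]{dsbm}.

\section{The landscape of $F_N$ in the presence of DMI}
\label{s:dmi}

From now on $\kb$ is arbitrary. We set
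\[
\sigma=\db+|\kb|,\qquad \eps=\frac{\sigma}{|\ln\sigma|},\qquad Q(P)=\sum_n\rho_n\cos\theta_n ,
\]
and call a stack \emph{almost minimal} if $F_N(P)\le\inf F_N+\eps^2$. The limit $\sigma\to0$ is described by the functions
\[
F_N^\lambda(P)=8\pi\sum_n\rho_n^2-(1-|\lambda|)W(P)-8\pi\lambda Q(P),\qquad\lambda\in[-1,1],
\]
defined for all positive radii. Their minimizing sequences have bounded radii, since $|W|\le C\sum\rho_n$.

The proof of Theorem \ref{t:stack} used only that $g$ is $C^1$ and strictly convex with $g'(0)=0$. It therefore applies also to $g(\rho)=8\pi\rho^2$ with $\bar\rho$ large, and in particular to $F_N^0$. For $N=1$ we have $W=\frac{\pi^3}8\rho_1(1-3\cos^2\theta_1)$, and the existence of minimizers and the statements about the angle are immediate.

\begin{lemma}\label{l:scale}
For small $\sigma$ we have $\inf F_N\le-c\sigma\eps$, and almost minimal stacks satisfy $c\eps\le\rho_n\le C\eps$. If $\sigma\to0$ and $\kb/\sigma\to\lambda$, then $\inf F_N/(\sigma\eps)\to\inf F_N^\lambda$, and for any choice of almost minimal stacks:
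\begin{enumerate}[i)]
\item if $\lambda=0$, then $\rr_n-\rr_k=o(\eps)$ and $\cos\theta_n\to\sgn(N+1-2n)$;
\item if $\lambda\ne0$, then $\liminf\lambda Q/\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Riemann-Lebesgue lemma, the interaction of two skyrmions vanishes as they move apart. Hence $\inf F_N\le\inf F_{N-1}+\inf F_1$, where $F_0=0$. Taking $\cos\theta=\frac12\sgn\kb$ gives $F_1\le g(\rho)-(4\pi|\kb|+\frac{\pi^3}{32}\db)\rho$. This is at most $-c\sigma\eps$ when $\rho$ is a small multiple of $\eps$, and the first claim follows.

An almost minimal stack thus has negative energy. As $g(\rho)\ge c\rho^2|\ln\rho|$, its largest radius satisfies $\rho|\ln\rho|\le C\sigma$, so $\rho\le C\eps$. Deleting layer $n$ and using the Cauchy-Schwarz inequality, we get
\[
\inf F_{N-1}-C\sigma\sqrt{\eps\rho_n}\le F_N(P)\le\inf F_{N-1}-c\sigma\eps .
\]
Therefore $\rho_n\ge c\eps$.

Now measure radii and centers in units of $\eps$. The functions $W$ and $Q$ are homogeneous of degree one, and $g(\eps\rho)/(\sigma\eps)\to8\pi\rho^2$ uniformly for bounded $\rho$. So $F_N/(\sigma\eps)\to F^\lambda_N$ uniformly for bounded rescaled radii. The infima converge, and rescaled almost minimal stacks form a minimizing sequence for $F_N^\lambda$. Theorem \ref{t:stack} gives i).

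For ii) it suffices to show that $\inf F_N^\lambda<\inf\Phi$, where $\Phi=F_N^\lambda+8\pi\lambda Q$. This is clear for $|\lambda|=1$. For $0<|\lambda|<1$, Theorem \ref{t:stack} provides a minimizer of $\Phi$ with $Q=0$. At that point the gradient of $\Phi$ in $(\rho_1,\theta_1)$ vanishes and that of $Q$ does not. A small perturbation therefore brings $F_N^\lambda$ below $\min\Phi$.
\end{proof}

\begin{theorem}\label{t:dmi}
Let $N\ge2$ and $\db>0$.
\begin{enumerate}[i)]
\item There is $c_0=c_0(N,L_0)>0$ such that $F_N$ attains its infimum if $\db\le c_0$ and $|\kb|\le c_0\db$.
\item If $|\kb|\ge(1+\frac\pi2)N\db$, then $F_N$ does not attain its infimum.
\end{enumerate}
\end{theorem}

\begin{proof}
If $c_0$ is small, Lemma \ref{l:scale} shows that all almost minimal stacks satisfy $c\eps\le\rho_n\le C\eps<\bar\rho$ and $|\rr_n-\rr_1|\le\eps$. Part i) follows by compactness.

For ii), write $a_n=c_n\alpha_n$, where $c_n=\cos\theta_n$ and $\alpha_n$ does not depend on $\theta_n$. From $\xi K_1(\xi)\le1$, $\int_0^\infty\xi K_0\,d\xi=1$ and $\int_0^\infty\xi K_1\,d\xi=\frac\pi2$ we get $|\ip{\alpha_n}{b_k}|\le4\pi\rho_n$ and $|\ip{\alpha_n}{\alpha_k}|\le2\pi^2\rho_n$. Hence
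\[
|\partial W/\partial c_n|<8\pi\big(1+\tfrac\pi2\big)N\rho_n ,
\]
and a minimizer must have $c_n=\sgn\kb$ for all $n$. By \eqref{eq:W}, the interaction energy of any two layers is then $2\db\ip{\alpha_n+b_n}{\alpha_k-b_k}$, with the two indices in a suitable order. The standard integral representations of $K_0$ and $K_1$ and an integration by parts give
\[
K_1(\xi)+K_0(\xi)=\int_1^\infty e^{-\xi z}\sqrt{\frac{z+1}{z-1}}\,dz,\qquad
\xi\big(K_1(\xi)-K_0(\xi)\big)=\int_1^\infty e^{-\xi z}\,\frac{d}{dz}\sqrt{\frac{z-1}{z+1}}\,dz .
\]
Both weights are positive. The interaction is thus a superposition, with positive weights, of the integrals
\[
\int_{\R^2}e^{-z|\q|+i\q\cdot(\rr_n-\rr_k)}d^2q=\frac{2\pi z}{(z^2+|\rr_n-\rr_k|^2)^{3/2}}>0,\qquad z>0.
\]
Moving all the skyrmions far apart strictly lowers the energy, so there is no minimizer.
\end{proof}

\section{Asymptotic exactness of the energy function $F_N$}
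\label{s:exact}

For $\m\in\A$ we write $\w=\m+\ez$ and
\[
X(\m)=\|\nabla\m\|_2^2-8\pi+\|\m^\perp\|_2^2 .
\]
We shall use the rigidity estimate \cite[Theorem 2.4]{bms}: for every $\m\in\A$ there are $S\in SO(3)$, $\rho>0$ and $\rr_0\in\R^2$ such that
\begin{equation}\label{eq:rigid}
\|\nabla(\m-\tilde\p)\|_2^2\le C\big(\|\nabla\m\|_2^2-8\pi\big),\qquad \tilde\p(\rr)=S\,\m_\infty\big((\rr-\rr_0)/\rho\big),
\end{equation}
with $C$ universal. The function $\tilde\w=\tilde\p+S\ez$ decays at infinity, and its Fourier transform has modulus $4\pi\rho^2(K_0^2+K_1^2)^{1/2}(\rho|\q|)\le C\rho/|\q|$. Splitting the frequencies at $|\q|=1$, we get for every profile $\tilde\p$ of this form
\begin{equation}\label{eq:split}
\|\w-\tilde\w\|\le C\big(\|\w\|_2+\rho+\|\nabla(\m-\tilde\p)\|_2\big).
\end{equation}
Note also that $w^\parallel=\frac12|\w|^2$ and $|\nabla w^\parallel|\le|\m^\perp||\nabla\m|$. As in \cite{bms}, the Sobolev inequality $\|w^\parallel\|_2\le C\|\nabla w^\parallel\|_1$ then gives, for maps of any degree with $\w\in H^1$ and $\|\nabla\m\|_2^2<16\pi$,
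\begin{equation}\label{eq:L2}
\|\w\|_2\le C\|\m^\perp\|_2 .
\end{equation}

The next two lemmas show that $g(\rho)$ is the true cost of a skyrmion of radius $\rho$. The tail is optimized in Fourier space, an idea also used in \cite{bms}. We obtain the sharp constant by combining it with the completion of the square from \cite{bp}. Let $T$ be the Fourier multiplier with symbol $|\q|^2/(1+|\q|^2)$.

\begin{lemma}\label{l:lower}
Let $s>0$ be small, and let $\m\in\A$ satisfy $X(\m)\le s^2$. Then there is a BP profile $\p$ of radius $\rho\le Cs$ such that
\begin{gather}
\|\m-\p\|\le Cs,\qquad \|\nabla(\m-\p)\|_2\le Cs\rho^{-1/2},\label{eq:close}\\
X(\m)\ge g(\rho)+\tfrac12\|\m^\perp-T\p^\perp\|_2^2-Cs^{5/2}|\ln s|^{1/2}.\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
{\bf Step 1.} Take $\tilde\p$ from \eqref{eq:rigid}. Then $\|\w\|_2+\|\nabla(\w-\tilde\w)\|_2\le Cs$. Restricted to the frequencies $|\q|\le1/\rho$, the $L^2$ norm of $\nabla\tilde\w$ is a universal positive constant, while that of $\nabla\w$ is at most $Cs/\rho$. Hence $\rho\le Cs$. By \eqref{eq:split},
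\[
\|\w-\tilde\w\|_4\le C\|\w-\tilde\w\|\le Cs .
\]

Let $\nu=S\ez-\ez$, so that $\w-\tilde\w=\m-\tilde\p-\nu$. Taking the scalar product with $\tilde\p$ shows that $|\w-\tilde\w|\ge\tilde\p\cdot\nu$. The map $\tilde\p$ covers the sphere up to one point, and $|\nabla\tilde\p|\le C/\rho$. So $\tilde\p\cdot\nu\ge\frac12|\nu|$ on a set of area at least $c\rho^2$, and therefore $|\nu|\le Cs\rho^{-1/2}$.

Choose $S'\in SO(3)$ with $S'S\ez=\ez$ and $|S'-\mathrm{Id}|\le C|\nu|$. Then $\p=S'\tilde\p$ is a BP profile with $\p+\ez=S'\tilde\w$. Since $\|\tilde\w\|\le C\rho^{1/2}$, it satisfies \eqref{eq:close}.

\smallskip\noindent{\bf Step 2.} Because $\mathcal N(\m)=1$, we have $\|\nabla\m\|_2^2-8\pi=\|\partial_1\m+\m\times\partial_2\m\|_2^2$. Identify $\m^\perp$ with a complex function $\zeta$. The in-plane part of $\partial_1\m+\m\times\partial_2\m$ is then
\[
(\partial_1-i\partial_2)\zeta+J,\qquad J=i\big(\tfrac12|\w|^2\partial_2\zeta-\zeta\,\w\cdot\partial_2\w\big).
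\]
The symbol of $\partial_1-i\partial_2$ is $z=q_2+iq_1$, and
\[
|z\hat\zeta+\hat J|^2+|\hat\zeta|^2=\frac{|\hat J|^2}{1+|\q|^2}+(1+|\q|^2)\Big|\hat\zeta+\frac{\bar z\hat J}{1+|\q|^2}\Big|^2 .
\]
Define $\zeta_\phi$ and $J_\phi$ in the same way from $\p$. As $\partial_1\p+\p\times\partial_2\p=0$, we have $\hat J_\phi=-z\hat\zeta_\phi$. Integrating the last identity therefore gives
\begin{equation}\label{eq:XJ}
X(\m)\ge\|J\|_{H^{-1}}^2+\tfrac12\|\zeta-T\zeta_\phi\|_2^2-\|J-J_\phi\|_{H^{-1}}^2,\qquad \|J\|_{H^{-1}}\le s .
\end{equation}

The function $J$ is quadratic in $\w$ and linear in $\nabla\w$. By \eqref{eq:close} and $\|\p+\ez\|_4\le C\rho^{1/2}$,
\[
\|J-J_\phi\|_1\le C\|\m-\p\|_4\big(\|\w\|_4+\|\p+\ez\|_4\big)+C\|\p+\ez\|_4^2\,\|\nabla(\m-\p)\|_2\le Cs^{3/2}.
\]
Also $\|J-J_\phi\|_2\le C$. Using the first bound for $|\q|\le s^{-2}$ and the second for $|\q|>s^{-2}$, we obtain $\|J-J_\phi\|_{H^{-1}}\le Cs^{3/2}|\ln s|^{1/2}$.

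\smallskip\noindent{\bf Step 3.} In view of \eqref{eq:XJ}, it remains to show that $\|J_\phi\|_{H^{-1}}^2\ge g(\rho)$. We have $|\hat\zeta_\phi|=4\pi\rho^2K_1(\rho|\q|)$ and, as $\eta\to0$,
\begin{equation}\label{eq:K1}
\int_\eta^\infty\xi K_1^2\,d\xi=\frac{\eta^2}2\big(K_0K_2-K_1^2\big)(\eta)=\ln\frac2\eta-\gamma-\frac12+O(\eta^2\ln^2\eta).
\end{equation}
Since $\xi K_1(\xi)\le1$,
\[
\|J_\phi\|_{H^{-1}}^2=8\pi\rho^2\int_0^\infty\frac{\xi^3K_1^2}{\rho^2+\xi^2}\,d\xi
\ge8\pi\rho^2\lim_{\eta\to0}\int_\eta^\infty\Big(\xi K_1^2-\frac{\rho^2}{\xi(\rho^2+\xi^2)}\Big)d\xi=g(\rho).\qedhere
\]
\end{proof}

For the matching upper bound we use a trial profile known from the theory of magnetic solitons \cite{vik}.

\begin{lemma}\label{l:upper}
For every BP profile $\p$ of small radius $\rho$ there is $\m\in\A$ with $X(\m)\le g(\rho)+C\rho^3\ln^2\rho$ and $\|\m-\p\|\le C\rho|\ln\rho|^{1/2}$.
\end{lemma}

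\begin{proof}
We may assume $\theta=0$ and $\rr_0=0$. Let $\Pi(\omega)=(2\omega,|\omega|^2-1)/(1+|\omega|^2)$ for $\omega\in\R^2$, and let $r=|\rr|$. Then $\p=\Pi(\omega_0)$ with $\omega_0=-\rho\rr/r^2$. Take $\m=\Pi(\omega)$ with $\omega=-h(r)\rr/r$ and $h=\rho K_1(r)$. This map has degree one, and
\[
X(\m)=8\pi\int_0^\infty\frac{(h'+h/r)^2+h^2}{(1+h^2)^2}\,r\,dr .
\]
Since $h'+h/r=-\rho K_0$, the first term of the numerator contributes at most $\frac12\rho^2$ to the integral. For $r<\sqrt\rho$ we have $h=\frac\rho r(1+O(\rho|\ln\rho|))$, so there the second term contributes $\frac12\rho^2(|\ln\rho|-1)+O(\rho^3\ln^2\rho)$. For $r>\sqrt\rho$ we drop the denominator and use \eqref{eq:K1}. The sum is the claimed bound on $X(\m)$.

The difference $\omega-\omega_0$ is $\rho$ times a fixed bounded field with gradient in $L^2$. The first two derivatives of $\Pi$ are bounded by $C/(1+|\omega|^2)$. Hence $|\nabla(\m-\p)|\le C|\nabla(\omega-\omega_0)|+C\rho|\nabla\p|$, and $\|\nabla(\m-\p)\|_2\le C\rho$. The second bound now follows from \eqref{eq:split} and \eqref{eq:L2}.
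\end{proof}

We set
\[
e_N=\inf_{\A^N}\bar E_N-8\pi N,\qquad \tau=\sigma^{5/2}|\ln\sigma|^{1/2}.
\]
Notice that $\tau=o(\eps^2)$, while $\inf F_N$ is of order $\sigma\eps=\sigma^2/|\ln\sigma|$.

\begin{theorem}\label{t:exact}
Let $N\ge1$. For all sufficiently small $\sigma$,
\[
|e_N-\inf F_N|\le C\tau .
\]
If $\{\m_n\}\in\A^N$ and $\bar E_N(\{\m_n\})\le8\pi N+e_N+\tau$, then there is a stack $P$ with $F_N(P)\le\inf F_N+C\tau$ whose BP profiles satisfy
\begin{equation}\label{eq:approx}
\|\nabla(\m_n-\p_n)\|_2^2\le C\sigma|\ln\sigma|,\qquad\|\m_n^\perp-T\p_n^\perp\|_2^2\le C\tau,\qquad\|\w_n\|_2\le C\sigma .
\end{equation}
If $\kb=0$ and $\db\to0$, this stack approaches the minimizers of Theorem \ref{t:stack}:
\begin{equation}\label{eq:conv}
\rr_n-\rr_k=o(\rho_1^*),\qquad\cos\theta_n\to\sgn(N+1-2n),\qquad\rho_n=\rho_n^*+O(\db^{5/4}).
\end{equation}
\end{theorem}

\begin{proof}
The last two terms of \eqref{eq:E2} define a quadratic form of norm at most $C\sigma$ on $\dot H^{1/2}$. On BP profiles it equals $F_N-\sum g(\rho_n)$. So whenever $\rho_n\le C\sigma$ and $\|\m_n-\p_n\|\le C\sigma$ for all $n$,
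\begin{equation}\label{eq:comp}
\bar E_N(\{\m_n\})-8\pi N=F_N(P)+\sum_n\big(X(\m_n)-g(\rho_n)\big)+O(\sigma^{5/2}).
\end{equation}
Apply Lemma \ref{l:upper} to a stack with $F_N\le\inf F_N+\tau$, whose radii are at most $C\eps$ by Lemma \ref{l:scale}. This gives $e_N\le\inf F_N+C\tau\le-c\sigma\eps$.

Now let $\{\m_n\}$ be as in the statement. Its energy is below $8\pi N$, so by \eqref{eq:L2}
\[
\sum_nX(\m_n)\le C\sigma\sum_n\|\w_n\|_2\|\nabla\w_n\|_2\le C\sigma\Big(\sum_nX(\m_n)\Big)^{1/2}.
\]
Thus $X(\m_n)\le C\sigma^2$ and $\|\w_n\|_2\le C\sigma$. Lemma \ref{l:lower} with $s=C\sigma$ and \eqref{eq:comp} yield a stack $P$ with
\[
e_N+\tau\ge F_N(P)+\tfrac12\sum_n\|\m_n^\perp-T\p_n^\perp\|_2^2-C\tau .
\]
This proves the lower bound on $e_N$, the bound on $F_N(P)$ and the second estimate in \eqref{eq:approx}. The stack $P$ is almost minimal, so $\rho_n\ge c\eps$, and \eqref{eq:close} gives the first estimate.

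The first two claims in \eqref{eq:conv} follow from Lemma \ref{l:scale}. For the third, \eqref{eq:RP} and \eqref{eq:G} show that $G\le G(\rho^*)+C\tau$ at the radii of $P^\pm$. The function $G-\sum\mu_ng(\rho_n)$ is convex, and $g''\ge c|\ln\sigma|$ on $(0,C\eps]$. Hence $|\ln\sigma|\,|\rho_n-\rho_n^*|^2\le C\tau$.
\end{proof}

\section{Existence of skyrmion stacks for the thin film energy}
\label{s:exist}

It remains to show that $e_N$ is attained. We follow the concentration-compactness scheme \cite{lions}, which was used for one layer in \cite{melcher,bms}. The new point is to prove that any two groups of layers bind. By Theorem \ref{t:dmi}, this cannot in general be read off from $F_N$.

\begin{theorem}\label{t:exist}
For every $N\ge1$ there is $\sigma_0>0$ such that $\bar E_N$ has a minimizer in $\A^N$ whenever $\db>0$ and $\db+|\kb|<\sigma_0$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We claim that for small $\sigma$ and $0<K<N$
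\begin{equation}\label{eq:bind}
e_N\le e_K+e_{N-K}-c\,\db\eps^2 .
\end{equation}
If not, then for some $K$ there is a sequence of parameters with $\sigma\to0$, $\kb/\sigma\to\lambda$ and $e_K+e_{N-K}\le e_N+o(\db\eps^2)$.

Suppose $\lambda=0$. Theorem \ref{t:exact} and Lemma \ref{l:scale} give $\min F_K^0+\min F_{N-K}^0\le\min F_N^0$. Moving minimizers of $F_K^0$ and $F^0_{N-K}$ apart then produces a minimizing sequence for $F_N^0$ whose centers separate. This contradicts Theorem \ref{t:stack}.

Suppose $\lambda\ne0$. Choose $\{\m_n\}_{n\le K}\in\A^K$ and $\{\m_k\}_{k>K}\in\A^{N-K}$ with energies within $\db\sigma^3$ of the respective infima. Place the second group above the first and shift it by $\y\in\R^2$. By \eqref{eq:W},
\begin{equation}\label{eq:trial}
e_N\le e_K+e_{N-K}+2\db\sigma^3-2\db\sup_\y I(\y),\qquad I(\y)=\sum_{n\le K<k}\ip{u_n}{v_k(\cdot-\y)} .
\end{equation}
Apply Theorem \ref{t:exact} to each group and put $t_n=\eps^{-1}\rho_n\cos\theta_n$. These numbers are bounded. By \eqref{eq:approx} and \eqref{eq:ab},
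\[
\hat a_n=\frac{4\pi\eps|\q|}{1+|\q|^2}\,t_ne^{-i\q\cdot\rr_n}+o(\eps)\quad\text{in }L^2(\{|\q|\le1\}),\qquad
|\hat b_n|\le\tfrac12\|\w_n\|_2^2=o(\eps).
\]
Fix a radial Schwartz function $\varphi\ge0$ with integral one and with $\hat\varphi$ supported in the unit disk. Then, uniformly in $\y$,
\begin{equation}\label{eq:avg}
\eps^{-2}(I*\varphi)(\y)=-\sum_{n\le K<k}t_nt_k\,H(\y-\rr_n+\rr_k)+o(1),\qquad
\hat H=\frac{8\pi^2|\q|^3\hat\varphi}{(1+|\q|^2)^2}.
\end{equation}
Since $\hat H\in C_c^2(\R^2)$ and $\hat H(0)=0$, the function $H$ is continuous and integrable, vanishes at infinity, and has integral zero.

Pass to a subsequence along which the $t_n$ converge and the difference of any two of the points $\rr_n-\rr_k$ either converges or tends to infinity. Group these points into clusters at bounded mutual distance. By Lemma \ref{l:scale} ii), their total weight $\sum_{n\le K}t_n\sum_{k>K}t_k$ has a positive limit. So some cluster has nonzero limiting weight. With the origin placed at one of its points, the sum in \eqref{eq:avg} converges pointwise to $H*\nu$, where $\nu$ is a finite combination of Dirac masses and $\hat\nu(0)\ne0$.

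The function $H*\nu$ has integral zero. It is not identically zero, because $\hat H\hat\nu\ne0$ for small $\q\ne0$. Hence it is negative somewhere, and $\liminf\eps^{-2}\sup I>0$. As $\sigma^3=o(\eps^2)$, \eqref{eq:trial} contradicts the choice of the sequence. This proves \eqref{eq:bind}.

\smallskip\noindent{\bf Step 2.} Fix $\db$ and $\kb$ with $\sigma$ small, and let $\{\m_n^j\}$ be a minimizing sequence. From now on $o(1)$ refers to $j\to\infty$. Theorem \ref{t:exact} and Lemma \ref{l:scale} provide BP profiles with
\begin{equation}\label{eq:eta}
\|\nabla(\m_n^j-\p_n^j)\|_2\le\eta:=C(\sigma|\ln\sigma|)^{1/2},\qquad\|\w_n^j\|_2\le C\sigma,\qquad c\eps\le\rho_n^j\le C\eps .
\end{equation}
Translate so that $\rr_1^j=0$. Along a subsequence each $\rr_n^j$ converges or tends to infinity. Let $\mathcal I$ be the set of $n$ for which it converges, and let $K=|\mathcal I|$. We show that $K=N$.

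Otherwise $d_j=\min_{n\notin\mathcal I}|\rr_n^j|\to\infty$. The number of dyadic annuli between the radii $\sqrt{d_j}$ and $d_j/2$ tends to infinity. So on one of them, say $\{R_j<|\rr|<2R_j\}$, the $H^1$ norms of all the $\w_n^j$ are $o(1)$. By Fubini's theorem there are circles of radii $r'\in(R_j,R_j+1)$ and $r''\in(2R_j-1,2R_j)$ on which the traces of all the $\w_n^j$ are $o(1)$ in $H^1$, and hence uniformly.

Let $\m_n'=\m_n^j$ for $|\rr|\le r'$ and $\m_n'=-\ez$ for $|\rr|\ge r'+1$. In between, interpolate linearly along the rays and normalize to unit length. Similarly, let $\m_n''=\m_n^j$ for $|\rr|\ge r''$ and $\m_n''=-\ez$ for $|\rr|\le r''-1$. Then $\w_n^j=\w_n'+\w_n''+o(1)$ in $H^1$. Off the diagonal, the nonlocal terms in \eqref{eq:E} act on the $\w_n$ through kernels of size $O(|\rr-\rr'|^{-3})$. By Young's inequality the two pieces interact with energy $O(1/R_j)$, so
\begin{equation}\label{eq:dich}
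\bar E_N(\{\m_n^j\})=\bar E_N(\{\m_n'\})+\bar E_N(\{\m_n''\})+o(1).
\end{equation}
For large $j$ the integers $\mathcal N(\m_n')$ and $\mathcal N(\m_n'')$ add up to one. If $n\in\mathcal I$, then $\|\nabla\m_n''\|_2\le\eta+o(1)$ by \eqref{eq:eta}. Hence $\mathcal N(\m_n'')=0$ and $\m_n'\in\A$. Likewise $\m_n''\in\A$ for $n\notin\mathcal I$.

Consider $\{\m_n'\}$ and put $Y^2=\sum_{k\notin\mathcal I}\|\nabla\m_k'\|_2^2$. The layers in $\mathcal I$ have energy at least $8\pi K+e_K$. By \eqref{eq:L2}, the other layers have energy at least $\frac12Y^2$ for small $\sigma$. The interaction between the two sets of layers is bounded by $C\db\sum_{n\in\mathcal I}\|\w_n'\|_2\,Y\le C\db\sigma Y$. Therefore
\[
\bar E_N(\{\m_n'\})\ge8\pi K+e_K-C\db^2\sigma^2 .
\]
The same argument applies to $\{\m_n''\}$, and \eqref{eq:dich} gives $e_N\ge e_K+e_{N-K}-C\db^2\sigma^2$. But $\db^2\sigma^2\le\db\eps^2\,\sigma\ln^2\sigma$, so this contradicts \eqref{eq:bind} for small $\sigma$.

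\smallskip\noindent{\bf Step 3.} We may now assume that the parameters of all the $\p_n^j$ converge, and that $\w_n^j\to\w_n=\m_n+\ez$ weakly in $H^1$ and almost everywhere. By \eqref{eq:eta}, $\|\nabla\m_n\|_2^2<16\pi$, and $\h_n^j=\w_n^j-\w_n$ satisfies $\|\nabla\h_n^j\|_2\le2\eta+o(1)$. By dominated convergence,
\[
4\pi|1-\mathcal N(\m_n)|\le\int_{\R^2}|\h_n^j|\,|\nabla\m_n|^2d^2r+C\|\nabla\h_n^j\|_2\le C\eta+o(1).
\]
Hence $\m_n\in\A$ for small $\sigma$.

The third component of $\h_n^j$ equals $\frac12|\h_n^j|^2+\h_n^j\cdot\w_n$, and $\h_n^j\cdot\w_n\to0$ in $L^2$. The inequality $\|\h\|_4^2\le C\|\h\|_2\|\nabla\h\|_2$ thus gives $\|\h_n^j\|_2\le2\|(\h_n^j)^\perp\|_2+o(1)$ for small $\eta$. Since the energy is a bounded quadratic form and $\h_n^j\rightharpoonup0$,
\[
\bar E_N(\{\m_n^j\})-\bar E_N(\{\m_n\})\ge\sum_n\Big(\|\nabla\h_n^j\|_2^2+\|(\h_n^j)^\perp\|_2^2-C\sigma\|\h_n^j\|_2\|\nabla\h_n^j\|_2\Big)+o(1)\ge o(1).
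\]
So $\{\m_n\}$ is a minimizer.
\end{proof}

Together, Theorems \ref{t:stack}, \ref{t:exact} and \ref{t:exist} show that a thin multilayer without DMI supports a skyrmion stack of least energy, and that every such stack is asymptotically the twisted barrel of Theorem \ref{t:stack}. For even $N$ and $\kb=0$, the identity \eqref{eq:RP} holds with the same proof for $\bar E_N$, so at least one minimizer is exactly mirror symmetric. We have not proved that the minimizers of $\bar E_N$ are unique or exactly radial. Nor have we located the transition between the two cases of Theorem \ref{t:dmi}.

\appendix
\section{Appendix}

Here we establish the properties of the functions in \eqref{eq:fsv} that were used in section \ref{s:stack}. Recall that $\tilde f$ is the continuation of $f|_{[1,2]}$ by its tangent lines, $\tilde A=\tilde f-t\tilde f'$ and $\tilde B=\tilde f'$.

\begin{lemma}\label{l:f}
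We have $f_s(1)=2f_s'(1)=\frac{\pi^2}{32}$, $f_v(1)=\frac12$ and $f_v'(1)=\frac13$. The function $\tilde f$ is concave and nondecreasing, $\tilde f\ge f$ on $(0,\infty)$, and
\begin{equation}\label{eq:BA}
\tilde B(s)\le\tilde A(t)\qquad\text{whenever } s,t\ge1\text{ and }st\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=\cosh y$ and $D(t)=1+2\chi t+t^2$. Note that $D(t)\ge tD(1)$, and that $(1+x)(t^2+x)=xD(t)$ for $x=te^y$.

We start with $f_s$. We have $\int_0^\infty\xi K_0(t\xi)\sin(k\xi)\,d\xi=\frac\pi2k(t^2+k^2)^{-3/2}$. Parseval's identity and the substitution $k^2=te^y$ give
\[
f_s(t)=\frac\pi2\int_0^\infty\frac{t^2k^2\,dk}{[(1+k^2)(t^2+k^2)]^{3/2}}=\frac\pi2\int_0^\infty h(t)\,dy,\qquad h(t)=t^2D^{-3/2}.
\]
Thus $f_s(1)=\frac{\pi^2}{32}$ and $f_s(t)\le\sqrt t\,f_s(1)\le\frac{1+t}2f_s(1)$. So $f_s'(1)=\frac12f_s(1)$, and $f_s$ lies below its tangent at $1$. Differentiation gives
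\[
h'=tD^{-5/2}(2+\chi t-t^2),\qquad h''=t^2D^{-7/2}\big[2(t+t^{-1}-\chi)^2-3\chi^2-15\big].
\]
For $1\le t\le\chi+2$ we have $-\chi\le t+t^{-1}-\chi\le3$, and hence $h''\le0$. For $t\ge\chi+2$ we have $h'(t)<0\le h'(2)$. Therefore $f_s$ is concave on $[1,2]$, $f_s'(2)\ge0$, and $f_s'(t)\le f_s'(2)$ for $t\ge2$.

Next, $4\pi f_v(t)=\frac12\int\m_\infty^\perp(\rr)\cdot\nabla[m_\infty^\parallel(\rr/t)]\,d^2r$ by \eqref{eq:ab}. Setting $x=|\rr|^2$ and integrating by parts, we find
\begin{gather*}
f_v(t)=\int_0^\infty\frac{t^2x\,dx}{(1+x)(t^2+x)^2}=\int_0^\infty\frac{t^2\,dx}{(1+x)^2(t^2+x)},\\
f_v'(t)=4t\int_0^\infty\frac{dy}{D^2},\qquad f_v''(t)=4\int_0^\infty\frac{1-2\chi t-3t^2}{D^3}\,dy .
\end{gather*}
This gives $f_v(1)=\frac12$, $f_v'(1)=\frac13$ and $f_v(2)=\frac49(3-\ln4)>\frac23$. It also shows that $0<tf_v'(t)\le\frac13$ for all $t$, and that $f_v$ is concave on $[\frac13,\infty)$. For $t\le\frac13$, the bound $t^2+x\ge2t\sqrt x$ yields $f_v(t)\le\frac\pi4t\le\frac16+\frac t3$. So $f_v$ lies below its tangent at $1$ as well. All the claims except \eqref{eq:BA} follow.

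Finally, $\tilde A$ and $\tilde B$ are constant on $[2,\infty)$, so it suffices to prove \eqref{eq:BA} for $s,t\in[1,2]$. Concavity of $f_s$ gives
\[
f_s'(s)\le\frac{\pi^2}{64}\le f_s(t)-tf_s'(t).
\]
The concave function $f_v(t)-\frac13-\frac t6$ is nonnegative at $t=1$ and $t=2$, and hence on $[1,2]$. Therefore
\[
f_v'(s)\le\frac1{3s}\le\frac t6\le f_v(t)-\frac13\le f_v(t)-tf_v'(t).
\]
Adding the last two displays proves \eqref{eq:BA}.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{bp} A. A. Belavin and A. M. Polyakov. Metastable states of two-dimensional isotropic ferromagnets. {\em JETP Lett.}, 22:245--247, 1975.

\bibitem{bms} A. Bernand-Mantel, C. B. Muratov, and T. M. Simon. A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\mathbb S^2$. {\em Arch. Ration. Mech. Anal.}, 239:219--299, 2021.

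\bibitem{bsm} A. Bernand-Mantel, V. V. Slastikov, and C. B. Muratov. Optimal skyrmion stability in antisymmetric ultrathin ferromagnetic bilayers. arXiv:2604.02070, 2026.

\bibitem{bc} H. Brezis and J.-M. Coron. Large solutions for harmonic maps in two dimensions. {\em Comm. Math. Phys.}, 92:203--215, 1983.

\bibitem{dmss} G. Di Fratta, C. B. Muratov, T. M. Simon, and V. V. Slastikov. Uniqueness and radial symmetry of magnetic skyrmions. arXiv:2611.02141, 2026.

\bibitem{dsbm} N. J. Dubicki, V. V. Slastikov, A. Bernand-Mantel, and C. B. Muratov. Skyrmion stacking in stray field-coupled ultrathin ferromagnetic multilayers. arXiv:2505.14649, 2025.

\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon. Phase transitions and reflection positivity. I. {\em Comm. Math. Phys.}, 62:1--34, 1978.

\bibitem{gll} A. Giuliani, J. L. Lebowitz, and E. H. Lieb. Striped phases in two-dimensional dipole systems. {\em Phys. Rev. B}, 76:184426, 2007.

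\bibitem{gw} S. Gustafson and L. Wang. Co-rotational chiral magnetic skyrmions near harmonic maps. {\em J. Funct. Anal.}, 280:108867, 2021.

\bibitem{legrand} W. Legrand et al. Hybrid chiral domain walls and skyrmions in magnetic multilayers. {\em Sci. Adv.}, 4:eaat0415, 2018.

\bibitem{lemesh} I. Lemesh and G. S. D. Beach. Twisted domain walls and skyrmions in perpendicularly magnetized multilayers. {\em Phys. Rev. B}, 98:104402, 2018.

\bibitem{lions} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:109--145, 1984.

\bibitem{melcher} C. Melcher. Chiral skyrmions in the plane. {\em Proc. R. Soc. A}, 470:20140394, 2014.

\bibitem{moreau} C. Moreau-Luchaire et al. Additive interfacial chiral interaction in multilayers for stabilization of small individual skyrmions at room temperature. {\em Nat. Nanotechnol.}, 11:444--448, 2016.

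\bibitem{vik} V. P. Voronov, B. A. Ivanov, and A. M. Kosevich. Two-dimensional dynamic topological solitons in ferromagnets. {\em Sov. Phys. JETP}, 57:1303, 1983.

\end{thebibliography}

\end{document}
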